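\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Quantile CLT for Self-Similar Processes]{A Short Proof of the Empirical Quantile CLT for Self-Similar Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{kz2} Kuelbs and Zinn proved, under five assumptions, a CLT for the empirical quantiles of independent copies of a self-similar process, uniform over times in $[0,T]$ and levels in a compact subinterval of $(0,1)$. We give a short proof that uses only three of the assumptions: the CLT for the empirical process and the tail condition on the input process are both dropped. The behavior near time zero is controlled by the law of large numbers, an elementary variance bound, and a scaling recursion.
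\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent copies of a real valued process $X=\{X(t):t\ge0\}$. For $t\ge 0$ and $x\in\R$ write
\[
F(t,x)=P(X(t)\le x),\qquad F_n(t,x)=\frac1n\sum_{j=1}^n 1_{\{X_j(t)\le x\}},
\]
and let $\nu_n=\sqrt n(F_n-F)$ be the empirical process. At a level $\alpha\in(0,1)$ the true and empirical quantiles are
\[
\tau_\alpha(t)=\inf\{x:F(t,x)\ge\alpha\},\qquad \tau^n_\alpha(t)=\inf\{x:F_n(t,x)\ge\alpha\}.
\]
Our subject is the weak convergence of the empirical quantile process
\[
W_n(t,\alpha)=\sqrt n\bigl(\tau^n_\alpha(t)-\tau_\alpha(t)\bigr).
\]

The question goes back to Swanson \cite{sw1,sw2}, who treated Brownian inputs at a fixed level. Kuelbs, Kurtz and Zinn \cite{kkz} gave general conditions for the CLT for $\nu_n$, and Kuelbs and Zinn \cite{kz1} deduced from it a CLT for $W_n$ by Vervaat's inversion method. This route is closed at $t=0$ for inputs such as Brownian motion started at zero, because the CLT for $\nu_n$ fails there. The main theorem of \cite{kz2} shows that, for self-similar inputs, the CLT for $W_n$ nevertheless extends from times in $[1,2]$ to times in $[0,T]$. For fractional Brownian motion, Kevei and Mason \cite{km1,km2} later obtained finer results, with rates, by strong approximation.

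The difficulty is to show that $W_n$ is uniformly small near $t=0$. In \cite{kz2} this is done by bounding the mean of the supremum of $|W_n|$ over times in $[1,2]$, and summing the bound over dyadic time intervals. A bound on the mean requires a tail estimate at every height. Up to a multiple of $\sqrt n$ the estimate comes from the CLT for $\nu_n$ and the Hoffmann-J\o rgensen inequality. Beyond that height it comes from a count of subsets of the sample and a polynomial tail condition on $X$.

Two observations let us do without all of these tools. First, if scaling is applied to probabilities rather than to means, it gives a recursion that can be stopped at a multiple of $\sqrt n$. What remains there tends to zero by the law of large numbers. Second, below that height, boundedness in probability of $W_n$ over times in $[1,2]$ improves by itself to a tail bound $C/u$. The reason is that replacing one path of the sample moves $F_n$ by at most $1/n$.

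The dyadic decomposition of time and the final assembly by finite partitions are taken from \cite{kz2}, although no result of that paper is used in the proof. Stopping the recursion amounts to a time cutoff depending on $n$, and such a cutoff also occurs in \cite{km2}. The variance bound belongs to the method of bounded differences \cite{mcd,blm}, which is often applied to suprema of counts in the study of median-of-means estimators; see, for example, \cite{lm}.

Section \ref{sec2} states the theorem, Section \ref{sec3} proves it, and Section \ref{sec4} comments on the hypotheses and applications.

\section{Definitions, Assumptions, and Statement of the Result}\label{sec2}

\begin{defin}
Processes $Z_n$ with bounded paths on a set $E$ satisfy the CLT in $\ell_\infty(E)$ if there is a centered Gaussian process $Z$, with Radon law on $\ell_\infty(E)$, such that $\E^*\varphi(Z_n)\to\E\varphi(Z)$ for all bounded continuous $\varphi:\ell_\infty(E)\to\R$. A star denotes outer expectation or outer probability.
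\end{defin}

\begin{defin}
For $H>0$, we call $X$ an $H$-self-similar process if, for each $c>0$, the finite dimensional distributions of $X(c\,\cdot)$ are those of $c^HX(\cdot)$.
\end{defin}

We keep the numbering of the assumptions in \cite{kz2}. Put $J=[1,2]$.

\medskip
\noindent(A-1): $X,X_1,X_2,\ldots$ are i.i.d., $H$-self-similar, and have cadlag paths.

\medskip
\noindent(A-2): For $t>0$, $X(t)$ has a density $f(t,\cdot)$ which is finite, strictly positive, even, and nonincreasing on $[0,\infty)$.

\medskip
Self-similarity gives $X(0)=0$ almost surely and $\tau_\alpha(t)=t^H\tau_\alpha(1)$. As in \cite{kz2}, the densities are the versions satisfying $f(t,x)=t^{-H}f(1,t^{-H}x)$. Let $G$ be a centered Gaussian process on $(0,\infty)\times\R$ with
\[
\E\,G(s,x)G(t,y)=P(X(s)\le x,\,X(t)\le y)-F(s,x)F(t,y),
\]
and set
\begin{equation}\label{limit}
\tilde G(0,\alpha)=0,\qquad \tilde G(t,\alpha)=\frac{G(t,\tau_\alpha(t))}{f(t,\tau_\alpha(t))}\quad(t>0).
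\end{equation}

\medskip
\noindent(A-3): The processes $\nu_n$ satisfy the CLT in $\ell_\infty(J\times\R)$.

\medskip
\noindent(A-4): For each closed interval $I\subset(0,1)$, the processes $W_n$ satisfy the CLT in $\ell_\infty(J\times I)$ with limit $\tilde G$.

\medskip
\noindent(A-5): For some $\theta,c_\theta\in(0,\infty)$ and all $u>0$, $P(\sup_{t\in J}|X(t)|>u)\le c_\theta u^{-\theta}$.

\begin{thm}\label{main}
Assume (A-1), (A-2) and (A-4). For every $T\in(0,\infty)$ and every closed interval $I\subset(0,1)$, the processes $W_n$ satisfy the CLT in $\ell_\infty([0,T]\times I)$, and the limit is a version of the process $\tilde G$ in \eqref{limit}.
\end{thm}

Theorem 1 of \cite{kz2} is this statement with (A-3) and (A-5) as additional hypotheses.

Apart from the classical limit theorems, we quote only the standard criterion for weak convergence in $\ell_\infty(E)$; see \cite[Theorems 1.5.4 and 1.5.6]{vw} or \cite[Theorem 18.14]{vdv}. For a finite family $\mathcal P$ of subsets of $E$, let
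\[
\osc(Z,\mathcal P)=\max_{B\in\mathcal P}\ \sup_{p,q\in B}|Z(p)-Z(q)|.
\]

\begin{thma}
Processes $Z_n$ with bounded paths on $E$ converge weakly in $\ell_\infty(E)$ to a limit with Radon law if and only if their finite dimensional distributions converge and, for all $\epsilon,\eta>0$, some finite partition $\mathcal P$ of $E$ satisfies
\[
\limsup_{n\to\infty}P^*(\osc(Z_n,\mathcal P)>\epsilon)\le\eta.
\]
\end{thma}

\section{Proof of Theorem \ref{main}}\label{sec3}

Fix $I=[a,b]$. We begin with three immediate properties of quantiles. First,
\begin{equation}\label{inv}
\tau^n_\alpha(t)\le x\iff F_n(t,x)\ge\alpha,
\end{equation}
and likewise for $\tau_\alpha$ and $F$. Second, quantiles commute with multiplication by a positive constant. Hence, for $c>0$,
\begin{equation}\label{scale}
\{W_n(ct,\alpha)\}_{t,\alpha}\overset{d}{=}\{c^HW_n(t,\alpha)\}_{t,\alpha}
\end{equation}
in the sense of finite dimensional distributions. Third, $\tau^n_\alpha(t)$ is the $\lceil n\alpha\rceil$-th smallest of $X_1(t),\ldots,X_n(t)$, which is a continuous function of these numbers, and $\tau_\alpha(t)$ is continuous in $(t,\alpha)$. So $W_n$ is bounded on compact rectangles, and
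\begin{equation}\label{cont}
W_n(t_i,\alpha_i)\to W_n(t,\alpha)\quad\text{whenever } t_i\downarrow t,\ \alpha_i\uparrow\alpha.
\end{equation}

By the \emph{grid} of a compact rectangle we mean the countable set of points whose coordinates divide the sides in rational proportions, endpoints included. By \eqref{cont}, the supremum of $|W_n|$ over a rectangle equals its supremum over the grid. Thus
\[
M_n(\delta)=\sup_{[0,\delta]\times I}|W_n|\qquad\text{and}\qquad V_n=\sup_{J\times I}|W_n|
\]
are random variables, and \eqref{scale} gives $M_n(c\delta)\overset{d}{=}c^HM_n(\delta)$.

\subsection{Three Lemmas and a Proposition}

The first lemma tells us where to stop the recursion.

\begin{lem}\label{crude}
There is $K<\infty$ such that $P(M_n(2)>K\sqrt n)\to0$.
\end{lem}

\begin{proof}
Let $p=\min(a,1-b)$ and $\|X\|=\sup_{t\le2}|X(t)|$. Since the paths are cadlag, $\|X\|$ is finite, so we can choose $k$ with $P(\|X\|>k)<p$. For every $t\le 2$ we then have $F(t,k)>b$, and $F(t,x)<a$ for $x<-k$. Hence $|\tau_\alpha(t)|\le k$ on $[0,2]\times I$. By the law of large numbers, with probability tending to one, fewer than $np$ of $\|X_1\|,\ldots,\|X_n\|$ exceed $k$. On that event the same reasoning gives $|\tau^n_\alpha(t)|\le k$ on $[0,2]\times I$. Take $K=2k$.
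\end{proof}

The second lemma gives a tail bound up to that height.

\begin{lem}\label{tail}
For each $K<\infty$ there is $C<\infty$ such that, for all $n$,
\[
P(V_n>u)\le C/u,\qquad 0<u\le K\sqrt n.
\]
\end{lem}

\begin{proof}
Choose $\gamma>0$ with $I'=[a-\gamma,b+\gamma]\subset(0,1)$. By (A-2), $f(1,\cdot)$ is bounded away from zero on compact sets. So there is $L\ge K/(2\gamma)$ such that $\alpha\mapsto\tau_\alpha(t)$ is $L$-Lipschitz on $I'$ for every $t\in J$. By (A-4), there is $m>0$ such that
\begin{equation}\label{half}
P\Bigl(\sup_{J\times I'}|W_n|<m\Bigr)\ge\frac12\quad\text{for all } n.
\end{equation}
Put $h=m/\sqrt n$ and
\[
Y_n=\sup_{t\in J\cap\Q,\ \beta\in I'}\max\bigl\{0,\ \beta-F_n(t,\tau_\beta(t)+h),\ F_n(t,\tau_\beta(t)-h)-\beta\bigr\}.
\]
The expression is right continuous in $\beta$, so $Y_n$ is measurable.

Replacing one of the paths $X_1,\ldots,X_n$ changes $Y_n$ by at most $1/n$. By independence, the $n$ orthogonal increments of the martingale $\E(Y_n\mid X_1,\ldots,X_j)$, $0\le j\le n$, are therefore bounded by $1/n$, and $\Var Y_n\le1/n$. By \eqref{inv}, $Y_n=0$ on the event in \eqref{half}. Hence
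\begin{equation}\label{mean}
\tfrac12(\E Y_n)^2\le\Var Y_n\le1/n.
\end{equation}

Now let $2m\le u\le K\sqrt n$ and $r=u/(2L\sqrt n)$, so that $r\le\gamma$. Suppose $Y_n<r$. For $t\in J\cap\Q$ and $\alpha\in I$, the choices $\beta=\alpha\pm r$ give
\[
F_n(t,\tau_{\alpha-r}(t)-h)<\alpha<F_n(t,\tau_{\alpha+r}(t)+h).
\]
By \eqref{inv}, $\tau^n_\alpha(t)$ lies between $\tau_{\alpha-r}(t)-h$ and $\tau_{\alpha+r}(t)+h$. Therefore $V_n\le\sqrt n(h+Lr)=m+u/2\le u$. Markov's inequality and \eqref{mean} now yield
\[
P(V_n>u)\le P(Y_n\ge r)\le\frac{\sqrt{2/n}}{r}\le\frac{3L}{u}.
\]
With $C=3L+2m$ the claim also holds, trivially, for $u<2m$.
\end{proof}

Together the two lemmas control $W_n$ near the origin.

\begin{prop}\label{origin}
There is $C'<\infty$ such that, for all $\delta,\epsilon>0$,
\[
\limsup_{n\to\infty}P(M_n(\delta)>\epsilon)\le C'\delta^H/\epsilon.
\]
\end{prop}

\begin{proof}
Take $K$ from Lemma \ref{crude} and then $C$ from Lemma \ref{tail}. We have $M_n(2)=\max(M_n(1),V_n)$ and $M_n(1)\overset{d}{=}2^{-H}M_n(2)$, so
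\[
P(M_n(2)>u)\le P(M_n(2)>2^Hu)+C/u,\qquad 0<u\le K\sqrt n.
\]
Apply this at $u,2^Hu,2^{2H}u,\ldots$, and stop at the first of these numbers that exceeds $K\sqrt n$. The result, for every $u>0$, is
\[
P(M_n(2)>u)\le P(M_n(2)>K\sqrt n)+\frac{C}{(1-2^{-H})u}.
\]
The first term on the right tends to zero. Since $M_n(\delta)\overset{d}{=}(\delta/2)^HM_n(2)$, it remains to take $u=(2/\delta)^H\epsilon$.
\end{proof}

The last lemma is classical when the densities are continuous. As (A-2) does not include continuity, we give the usual argument, with (A-4) supplying the derivative it needs.

\begin{lem}\label{fidi}
The finite dimensional distributions of $W_n$ converge to those of $\tilde G$.
\end{lem}

\begin{proof}
Both processes vanish at $t=0$. Given $t>0$, $\alpha\in(0,1)$ and $y\in\R$, put $x_n=\tau_\alpha(t)+y/\sqrt n$ and $d_n=\sqrt n(F(t,x_n)-\alpha)$. By \eqref{inv},
\begin{equation}\label{event}
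\{W_n(t,\alpha)\le y\}=\{-\nu_n(t,x_n)\le d_n\}.
\end{equation}
The difference $\nu_n(t,x_n)-\nu_n(t,\tau_\alpha(t))$ is centered, with variance at most $|F(t,x_n)-\alpha|\to0$. By the multivariate CLT and the symmetry of $G$, it follows that $-\nu_n(t,x_n)$ converges in law to $G(t,\tau_\alpha(t))$, jointly for any finitely many triples $(t,\alpha,y)$.

In particular, \eqref{event} has probability $\Phi(d_n/\sigma)+o(1)$, where $\Phi$ is the standard normal distribution function and $\sigma^2=\alpha(1-\alpha)$. By (A-4) at time $1$ and \eqref{scale}, the same probability tends to $\Phi(yf(t,\tau_\alpha(t))/\sigma)$. Hence $d_n\to yf(t,\tau_\alpha(t))$. Now intersect the events \eqref{event} for finitely many triples. The limiting marginals have no atoms, so
\[
P\bigl(W_n(t_i,\alpha_i)\le y_i\text{ for all } i\bigr)\to P\bigl(\tilde G(t_i,\alpha_i)\le y_i\text{ for all } i\bigr).\qedhere
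\]
\end{proof}

\subsection{Completion of the Proof}

In view of Lemma \ref{fidi}, we need only find the partition required by Theorem A. Fix $\epsilon,\eta>0$ and put $c_j=2^{-j}T$. By Proposition \ref{origin} there is $N\ge1$ with
\[
\limsup_{n\to\infty}P(M_n(c_N)>\epsilon/2)\le\eta/2.
\]
Let $S$ be the grid of $[0,T]\times I$. Split it into the part $S_0$ where $t\le c_N$ and the parts $S_j$ where $c_j<t\le2c_j$, $1\le j\le N$.

For $j\ge1$, dividing time by $c_j$ maps $S_j$ into $J\times I$. By (A-4), the necessity half of Theorem A, and \eqref{scale}, the countable set $S_j$ therefore has a finite partition $\mathcal P_j$ with
\[
\limsup_{n\to\infty}P(\osc(W_n,\mathcal P_j)>\epsilon)\le\eta/(2N).
\]
The oscillation of $W_n$ on $S_0$ is at most $2M_n(c_N)$. So $S_0$ and the cells of $\mathcal P_1,\ldots,\mathcal P_N$ form a partition $\mathcal P$ of $S$ with
\[
\limsup_{n\to\infty}P(\osc(W_n,\mathcal P)>\epsilon)\le\eta.
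\]

Finally, for each $(t,\alpha)\in([0,T]\times I)\setminus S$ choose points $(t_i,\alpha_i)\in S$ with $t_i\downarrow t$ and $\alpha_i\uparrow\alpha$. Add $(t,\alpha)$ to a cell that contains $(t_i,\alpha_i)$ for infinitely many $i$. This extends $\mathcal P$ to a partition of $[0,T]\times I$, and by \eqref{cont} it leaves every $\osc(W_n,\mathcal P)$ unchanged. Theorem A now gives weak convergence to a limit with Radon law, which by Lemma \ref{fidi} is a version of $\tilde G$. \qed

\section{Applications and Additional Comments}\label{sec4}

\begin{rem}
The conclusion of Theorem \ref{main} with $T=2$ contains (A-4). So, under (A-1) and (A-2), assumption (A-4) is necessary as well as sufficient for the conclusion to hold for all $T$ and $I$.
\end{rem}

\begin{rem}
For fractional Brownian motions and symmetric stable L\'evy processes started at zero, (A-1) and (A-2) are standard. For these processes (A-4) follows from \cite{kz1}, by way of (A-3), as explained in \cite[Section 4]{kz2}. Theorem \ref{main} therefore gives Theorem 2 of \cite{kz2}, and the tail estimates for Gaussian and stable suprema used there to check (A-5) are no longer required.
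\end{rem}

\begin{rem}
Assumption (A-5) does not follow from the other four. Let $X(t)=t^H\xi$, where $\xi$ is symmetric and $P(|\xi|>u)=1/\log(e+u)$ for $u\ge0$. Then (A-1) and (A-2) hold, and (A-3) reduces to Donsker's theorem. Since $W_n(t,\alpha)=t^HW_n(1,\alpha)$, (A-4) reduces to the classical CLT for the quantile process \cite[Corollary 21.5]{vdv}. Clearly (A-5) fails. Moreover,
\[
P(\tau^n_\alpha(1)>u)\ge P(\xi>u)^n=\bigl(2\log(e+u)\bigr)^{-n},
\]
so $\E V_n^q=\infty$ for all $n$ and all $q>0$. Thus no moment bound for $V_n$ is available under the hypotheses of Theorem \ref{main}, and the restriction on $u$ in Lemma \ref{tail} cannot be omitted.
\end{rem}

\begin{thebibliography}{99}

\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

\bibitem{km1} P. Kevei and D. M. Mason, \emph{Couplings and strong approximations to time dependent empirical processes based on i.i.d.\ fractional Brownian motions}, arXiv:1308.4939.

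\bibitem{km2} P. Kevei and D. M. Mason, \emph{Bahadur--Kiefer representations for time dependent quantile processes}, arXiv:1606.06045.

\bibitem{kkz} J. Kuelbs, T. Kurtz and J. Zinn, \emph{A CLT for empirical processes involving time-dependent data}, Ann. Probab. \textbf{41} (2013), 785--816.

\bibitem{kz1} J. Kuelbs and J. Zinn, \emph{Empirical quantile CLTs for time dependent data}, in High Dimensional Probability VI, Birkh\"auser, 2013; arXiv:1111.4591.

\bibitem{kz2} J. Kuelbs and J. Zinn, \emph{Empirical quantile CLTs for some self-similar processes}, arXiv:1308.4194.

\bibitem{lm} G. Lugosi and S. Mendelson, \emph{Near-optimal mean estimators with respect to general norms}, arXiv:1806.06233.

\bibitem{mcd} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, Cambridge University Press, 1989, 148--188.

\bibitem{sw1} J. Swanson, \emph{Weak convergence of the scaled median of independent Brownian motions}, Probab. Theory Related Fields \textbf{138} (2007), 269--304.

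\bibitem{sw2} J. Swanson, \emph{Fluctuations of the empirical quantiles of independent Brownian motions}, Stochastic Process. Appl. \textbf{121} (2011), 479--514.

\bibitem{vdv} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\bibitem{vw} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\end{thebibliography}

\end{document}
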